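\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage[a4paper,hmargin=3cm,vmargin=3cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\sphere}[1]{\mathbb{S}^{#1}}
\newcommand{\dC}{\dot{\C}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\conto}{\mathrm{Cont}_0}
\newcommand{\tconto}{\widetilde{\mathrm{Cont}_0}}
\newcommand{\tphi}{\widetilde{\varphi}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Hess}{\operatorname{Hess}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{exs}[thm]{Examples}
\newtheorem{rem}[thm]{Remark}

\title[The number of translated points]{The number of translated points on strongly orderable contact manifolds and Sandon's conjecture}
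\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We disprove Sandon's conjecture on the number of translated points on orderable, and even on strongly orderable, contact manifolds. On the standard contact $\RP^{2n-1}$, where the conjecture predicts $2n$ translated points and is a theorem for the round contact form, we compute the exact minimal number for a family of ellipsoidal contact forms. It drops to three, in every dimension. On every standard contact lens space we construct a contact form and a contactomorphism isotopic to the identity with exactly four translated points, all non-degenerate, which disproves the Morse version of the conjecture. Finally, we give a lower bound that is valid for all contact forms on $\RP^{2n-1}$ and sharp on our examples. It implies that the conjecture does hold for forms $C^1$-close to the round one.
\end{abstract}

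\maketitle

\section{Introduction}

Let $(M,\xi)$ be a closed cooriented contact manifold, $\alpha$ a contact form supporting $\xi$ and $(\varphi_\alpha^t)_{t\in\R}$ its Reeb flow. An element $\varphi$ of the group $\conto(M,\xi)$ of contactomorphisms isotopic to the identity may have no fixed point. Sandon \cite{San12} proposed to look instead at its \textit{translated points}. Writing $\varphi^*\alpha=e^g\alpha$, these are the points $x\in M$ such that
\[g(x)=0\quad\text{ and }\quad\varphi(x)=\varphi_\alpha^t(x)\ \text{ for some }t\in\R,\]
and such a number $t$ is called a translation of $x$. The contact analogue of the Arnold conjecture, formulated in \cite{San13}, predicts how many of them there are.\\

Translated points need not exist. Cant \cite{Cant} found contactomorphisms without any on the standard spheres, and Hedicke and Shelukhin \cite{HS} gave further examples. To our knowledge, all the counterexamples to the conjecture found so far live on manifolds that are not orderable in the sense of Eliashberg and Polterovich \cite{EP}. On the rigid side, the spectral selectors of Allais and Arlove \cite{AA,Arl} produce a translated point for every contact form and every $\varphi\in\conto(M,\xi)$ as soon as $(M,\xi)$ is \textit{strongly orderable}. It is therefore natural to ask whether the whole conjecture survives under this assumption.\\

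In this paper we show that it does not. It fails on real projective spaces and lens spaces, which are the main examples in its favour. On $\RP^{2n-1}$ we also find a bound that replaces it.

\subsection{Sandon's conjecture}
We denote by $\tp(M,\alpha)$ the minimal number of translated points, with respect to $\alpha$, of an element of $\conto(M,\xi)$. A translated point $x$ is \textit{non-degenerate} if, for each of its translations $t$, no non-zero vector $X\in T_xM$ satisfies both $\ud(\varphi_\alpha^{-t}\circ\varphi)(X)=X$ and $\ud g(X)=0$. The conjecture has two versions, in which the contact form is arbitrary.
\begin{enumerate}[1.]
\item The number $\tp(M,\alpha)$ is at least the minimal number of critical points of a function on $M$.
\item If all the translated points of $\varphi\in\conto(M,\xi)$ are non-degenerate, their number is at least the minimal number of critical points of a Morse function on $M$, and in particular at least the sum of the Betti numbers of $M$ over any field.
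\end{enumerate}

Fix $n\geq2$, $k\geq2$ and integers $\underline w=(w_1,\dots,w_n)$ relatively prime to $k$. The lens space $L_k^{2n-1}(\underline w)$ is the quotient of $\sphere{2n-1}\subset\C^n$ by the $\Z_k$-action generated by $(z_j)\mapsto(e^{2i\pi w_j/k}z_j)$. We endow it with its standard contact structure. For $k=2$ it is $\RP^{2n-1}$. To positive integers $\underline N=(N_1,\dots,N_n)$ we associate the contact form $\alpha_{\underline N}$ induced by the Liouville form of $\C^n$ on the ellipsoid $\{\pi\sum_jN_j|z_j|^2=1\}$. The form $\alpha_0:=\alpha_{(1,\dots,1)}$ is the round one.\\

On $L_k^{2n-1}(\underline w)$ both versions of the conjecture predict $2n$ translated points. For the round form this is true. It was proved by Sandon \cite{San13} for $\RP^{2n-1}$, using the nonlinear Maslov index of Givental \cite{Giv}, and for lens spaces by Granja, Karshon, Pabiniak and Sandon \cite{GKPS} and by Allais \cite{All}. See also \cite{AAS} for an approach through spectral selectors. Other positive results concern hypertight manifolds \cite{AFM,MN} and prequantizations of monotone toric manifolds \cite{Ter}.

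\subsection{Counterexamples}

\begin{thm}\label{thm:projective}
Let $n\geq2$, let $N\geq1$ be an odd integer and let $\underline N=(N,1,\dots,1)$. Then
\[\tp(\RP^{2n-1},\alpha_{\underline N})=2+\left\lceil\frac{2(n-1)}{N}\right\rceil.\]
In particular this number is smaller than $2n$ whenever $N\geq3$, and it is equal to $3$ whenever $N\geq2n-1$.
\end{thm}

\begin{thm}\label{thm:lens}
On every standard contact lens space $L_k^{2n-1}(\underline w)$ there exist a contact form $\alpha_{\underline N}$ and a contactomorphism isotopic to the identity that has exactly four translated points with respect to $\alpha_{\underline N}$, all of them non-degenerate.
\end{thm}

Thus the first version of the conjecture fails on $\RP^{2n-1}$ for all $n\geq2$, and both versions fail on every lens space of dimension at least five. Lens spaces are orderable \cite{EP,GKPS}. Whether they are all strongly orderable is left open in \cite{Arl}, but for even $k$ this follows quickly from Givental's work. We recall the definition and give the argument, which may be known to experts, in Section \ref{se:strong}.

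\begin{prop}\label{prop:strong}
If $k$ is even, $L_k^{2n-1}(\underline w)$ is strongly orderable.
\end{prop}

\begin{cor}
In every dimension $2n-1\geq3$ there is a closed strongly orderable contact manifold on which every function has at least $2n$ critical points, while some contactomorphism isotopic to the identity has exactly three translated points for a contact form with periodic Reeb flow.
\end{cor}

\begin{exs}\
\begin{enumerate}[1.]
\item The smallest counterexample is $(\RP^3,\alpha_{(3,1)})$. Up to scale it is the unit cotangent bundle of a Katok Finsler metric on $\sphere2$ all of whose geodesics are closed (see \cite{HP}).
\item For $n=10$ and $N=1,3,5,9,19$, Theorem \ref{thm:projective} gives $20,8,6,4,3$ respectively.
\end{enumerate}
\end{exs}

Let us describe the mechanism. Variational methods detect pairs made of a translated point and a translation, and a point on a short closed Reeb orbit $C$ has many translations. We start with a linear contactomorphism whose translated points form several Morse--Bott families with different translations. We choose it so that all these families contain $C$. We then perturb it in such a way that, on each family, the surviving translated points are the same few points of $C$.

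The tools are classical: homogeneous generating functions as in \cite{Giv,The,San13}, and perturbations of Morse--Bott families by functions with few critical points. Counterexamples to the analogous forms of the Hamiltonian Arnold conjecture have recently been announced by Jiao \cite{Jiao} and by OpenAI \cite{OAI}. We do not use them.

\subsection{A sharp lower bound}
Let $\alpha$ be any contact form supporting the standard contact structure of $\RP^{2n-1}$. We denote by $T(\alpha)$ the least period of a closed Reeb orbit of its pull-back to $\sphere{2n-1}$. We denote by $\bar\mu(\alpha)$ the asymptotic nonlinear Maslov index of its Reeb flow (see Section \ref{se:lower}). The product $T(\alpha)\bar\mu(\alpha)$ does not change when $\alpha$ is multiplied by a constant, and it equals $2n$ for the round form.

\begin{thm}\label{thm:lower}
For every contact form $\alpha$ supporting the standard contact structure of $\RP^{2n-1}$,
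\[\tp(\RP^{2n-1},\alpha)\geq\left\lceil T(\alpha)\,\bar\mu(\alpha)\right\rceil.\]
Equality holds for all the contact forms of Theorem \ref{thm:projective}.
\end{thm}

The proof of the inequality adapts the argument that Sandon gave for the round form.

\begin{cor}\label{cor:near}
There is a $C^1$-neighborhood of $\alpha_0$ in the space of contact forms supporting the standard contact structure on which $\tp(\RP^{2n-1},\alpha)\geq2n$.
\end{cor}

\begin{rem}
Our results concern the number of translated points. They do not decide whether orderability alone implies their existence, or whether it implies strong orderability. The contactomorphisms we construct are not generic, even when they are non-degenerate, since a perturbation may split a translated point according to its translations. We do not know whether $\tp(\RP^{2n-1},\alpha)$ can be $1$ or $2$.
\end{rem}

\subsection*{Organization of the paper}
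Section \ref{se:prelim} expresses translated points in terms of generating functions. In Section \ref{se:merge} we reduce the construction of contactomorphisms with few translated points to that of functions whose critical points all lie on a given circle. We build these functions in Section \ref{se:functions}. In Section \ref{se:examples} we deduce Theorem \ref{thm:lens} and the upper bound in Theorem \ref{thm:projective}. These sections are self-contained. The lower bounds are proved in Section \ref{se:lower} and Proposition \ref{prop:strong} in Section \ref{se:strong}.

\section{Preliminaries}\label{se:prelim}

We write $\langle\cdot,\cdot\rangle$ for the real scalar product of $\C^n$, $\omega(u,v)=\langle iu,v\rangle$ for its symplectic form and $\lambda=\frac12\sum_j(x_j\ud y_j-y_j\ud x_j)$ for its Liouville form. We set $\dC^n:=\C^n\setminus\{0\}$ and identify $L:=L_k^{2n-1}(\underline w)$ with $\dC^n/(\R_{>0}\times\Z_k)$. Homogeneous will always mean positively homogeneous.\\

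The contact forms supporting the standard contact structure are the forms $\alpha=\lambda/H$, where $H:\dC^n\to\R_{>0}$ is invariant and homogeneous of degree $2$. The Reeb flow of $\alpha$ is induced by the Hamiltonian flow $(\rho_t)$ of $H$. For $\alpha_{\underline N}$ we have $H=\pi\sum_jN_j|z_j|^2$ and
\[\rho_t(z)=\left(e^{2i\pi N_1t}z_1,\dots,e^{2i\pi N_nt}z_n\right).\]
An equivariant symplectomorphism $\Phi$ of $\dC^n$ that is homogeneous of degree $1$ preserves $\lambda$. It induces a contactomorphism $\varphi$ of $L$ with $\varphi^*\alpha=(H/H\circ\Phi)\,\alpha$. Hence $[z]$ is a translated point of $\varphi$ with translation $t$ if and only if $\Phi(z)\in\Z_k\cdot\rho_t(z)$.\\

From now on and until the end of Section \ref{se:examples}, we take $\alpha=\alpha_{\underline N}$ and we assume that
\begin{equation}\label{eq:congruence}
N_j\equiv w_j\pmod k\qquad\text{for all }j.
\end{equation}
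The generator of $\Z_k$ then acts as $\rho_{1/k}$. So $[z]$ is a translated point if and only if $\Phi(z)=\rho_t(z)$ for some $t\in\R$.

Write $\dC^n$ as a symplectization, with logarithmic radial coordinate $r$. The map $\rho_{-t}\circ\Phi$ takes the form $(x,r)\mapsto(\psi(x),r-g(x))$, and its differential fixes $(X,a)$ exactly when $\ud\psi(X)=X$ and $\ud g(X)=0$. Therefore $[z]$ is non-degenerate if and only if $\ker(\ud_z\Phi-\rho_t)=\R z$ for every $t$ such that $\Phi(z)=\rho_t(z)$.\\

Let $F:\dC^n\to\R$ be smooth, invariant and homogeneous of degree $2$, and put
\[J_\pm(\zeta):=\zeta\pm i\nabla F(\zeta).\]
These maps are equivariant and homogeneous of degree $1$. They satisfy $J_+^*\omega=J_-^*\omega$ because the Hessian of $F$ is symmetric. If both are diffeomorphisms of $\dC^n$, then $\Phi_F:=J_+\circ J_-^{-1}$ is an equivariant homogeneous symplectomorphism, and we say that $F$ is a \textit{generating function}.

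Suppose that a quadratic form $Q$ is a generating function and that $G$ is sufficiently $C^2$-small on the unit sphere. Then $Q+sG$ is a generating function for all $s\in[0,1]$, since the corresponding maps $J_\pm$ are Lipschitz-small perturbations of linear isomorphisms. In particular $\Phi_{Q+G}$ and $\Phi_Q$ induce isotopic contactomorphisms.

\begin{lem}\label{lem:equation}
Let $F$ be a generating function and $z=J_-(\zeta)$. Then $\Phi_F(z)=\rho_t(z)$ if and only if
\begin{equation}\label{eq:main}
\cos(\pi N_jt)\,(\nabla F(\zeta))_j=\sin(\pi N_jt)\,\zeta_j\qquad\text{for all }j.
\end{equation}
In that case $\ud_\zeta J_-$ identifies the solutions of the linearization of \eqref{eq:main} in $\zeta$ with $\ker(\ud_z\Phi_F-\rho_t)$.
\end{lem}

\begin{proof}
With $v:=\nabla F(\zeta)$ and $\theta:=\pi N_jt$, the $j$-th coordinate of $J_+(\zeta)-\rho_tJ_-(\zeta)$ is
\[(\zeta_j+iv_j)-e^{2i\theta}(\zeta_j-iv_j)=2ie^{i\theta}(v_j\cos\theta-\zeta_j\sin\theta).\]
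Both statements follow from this identity.
\end{proof}

\section{Merging translated points on a short Reeb orbit}\label{se:merge}

We write $N:=N_1$, and $(e_j)$ for the canonical basis of $\C^n$. A \textit{resonant splitting} consists of numbers $t_1,\dots,t_r\in\frac1N\Z$ and of a decomposition
\[\C^n=\C e_1\oplus E_1\oplus\dots\oplus E_r\]
in which each $E_l$ is a non-zero $\Z_k$-invariant real subspace spanned by some of the vectors $e_j$, $ie_j$ with $j\geq2$. We require the following.
\begin{enumerate}[(R1)]
\item For all the vectors $e_j$ or $ie_j$ that span $E_l$, the weight $N_j$ is equal to the same divisor $n_l$ of $N$.
\item The sets $T_l:=t_l+\frac1{n_l}\Z\subset\frac1N\Z$ are pairwise disjoint.
\item We have $\cos(\pi n_lt_l)\neq0$, and the numbers $b_l:=\tan(\pi n_lt_l)$ satisfy $1+b_lb_m\neq0$ for all $l,m$.
\end{enumerate}
We also set $E_0:=\{0\}$ and $T_0:=\frac1N\Z\setminus(T_1\cup\dots\cup T_r)$. For $0\leq l\leq r$ we put
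\[V_l:=\C e_1\oplus E_l,\qquad Y_l:=(V_l\setminus\{0\})/(\R_{>0}\times\Z_k)\subset L.\]
Every $Y_l$ contains the closed Reeb orbit $C:=Y_0$. We identify functions on $Y_l$ with invariant functions on $V_l\setminus\{0\}$ that are homogeneous of degree $0$.

Given $f:C\to\R$, we say that a smooth function $s:Y_l\to\R$ is an \textit{adapted extension} of $f$ if
\begin{enumerate}[1.]
\item $s|_C=f$,
\item $s$ has no critical point outside $C$,
\item along $C$, the derivative of $s$ in the directions of $E_l$ vanishes.
\end{enumerate}
The critical points of an adapted extension are exactly those of $f$.

\begin{prop}\label{prop:merge}
Suppose given a resonant splitting and a smooth function $f:C\to\R$ with an adapted extension $s_l$ to $Y_l$ for every $l\geq1$. Then there exists $\varphi\in\conto(L)$ whose translated points with respect to $\alpha_{\underline N}$ are in bijection with the critical points of $f$. If $f$ and all the $s_l$ are Morse functions, these translated points are non-degenerate.
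\end{prop}

\begin{proof}
We write $\zeta=(\zeta_1,x_1,\dots,x_r)$ with $x_l\in E_l$, and we set $s_0:=f$.\\

\textbf{First step: the linear model.} Let $Q(\zeta):=\frac12\sum_lb_l|x_l|^2$. The associated maps $J_\pm$ preserve each complex coordinate line. Their real determinant on such a line is $1$ or of the form $1+b_lb_m$. So $Q$ is a generating function by (R3). On each line, $\Phi_Q$ is an element of $SL_2(\R)$ that commutes with the rotation generating $\Z_k$. The centralizer of a rotation in $SL_2(\R)$ is connected, so $\Phi_Q$ induces an element of $\conto(L)$.\\

\textbf{Second step: the perturbation.} Fix $0<\tau_0<\frac1{2N}$ such that $\cos(\pi n_l(t_l+\tau))\neq0$ for all $l\geq1$ and $|\tau|\leq\tau_0$. For such $\tau$ consider the quadratic form on $V_l$
\[q_{l,\tau}(\zeta_1,x_l):=\tfrac12\tan(\pi N\tau)\,|\zeta_1|^2+\tfrac12\tan\big(\pi n_l(t_l+\tau)\big)\,|x_l|^2,\]
where the second term is absent if $l=0$. We have $q_{l,0}=Q|_{V_l}$, and $\partial_\tau q_{l,\tau}>0$ on $V_l\setminus\{0\}$. For $\varepsilon>0$ such that $\varepsilon\max|s_l|<\tau_0$ for all $l$, define on $V_l\setminus\{0\}$
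\[F_l(\zeta):=q_{l,\varepsilon s_l(\zeta)}(\zeta),\qquad G_l:=F_l-Q|_{V_l}.\]
The function $G_l$ is invariant, homogeneous of degree $2$, and of size $O(\varepsilon)$ in the $C^2$-norm on the unit sphere. Since $s_l$ is adapted, $G_l(\zeta_1,x_l)-G_0(\zeta_1)$ vanishes together with its differential along $V_0\setminus\{0\}$.

We now extend these functions to $\dC^n$. The open sets $U_0:=\{\zeta_1\neq0\}$ and $U_l:=\{x_l\neq0\}$, $l\geq1$, cover $\dC^n$. Let $(\chi_l)_{0\leq l\leq r}$ be a subordinate partition of unity, pulled back from $L$ and independent of $\varepsilon$. Put
\[G:=\chi_0\cdot\Big(G_0(\zeta_1)+\sum_{m\geq1}\big(G_m(\zeta_1,x_m)-G_0(\zeta_1)\big)\Big)+\sum_{l\geq1}\chi_l\cdot G_l(\zeta_1,x_l).\]
Near a point of $V_l\setminus\{0\}$ only $\chi_0$ and $\chi_l$ can be non-zero. At that point the functions they multiply, when defined, have the same $1$-jet as $G_l(\zeta_1,x_l)$. Hence $F:=Q+G$ satisfies
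\begin{equation}\label{eq:tangent}
F=F_l\quad\text{ and }\quad\nabla F=\nabla F_l\in V_l\qquad\text{on }V_l\setminus\{0\},\quad0\leq l\leq r.
\end{equation}
Moreover $\nabla G$, extended by $0$ at the origin, is $K\varepsilon$-Lipschitz on $\C^n$ for a constant $K$ independent of $\varepsilon$. For small $\varepsilon$, the function $F$ is thus a generating function and $\Phi_F$ induces some $\varphi\in\conto(L)$.\\

\textbf{Third step: localization of the solutions.} The coefficients in \eqref{eq:main} are real, so by (R1) this system splits as
\begin{equation}\label{eq:split}
\cos(\pi Nt)\,\nabla_{\zeta_1}G=\sin(\pi Nt)\,\zeta_1,\qquad\cos(\pi n_lt)\,\nabla_{x_l}G=d_l(t)\,x_l\quad(l\geq1),
\end{equation}
where
\[d_l(t):=\sin(\pi n_lt)-b_l\cos(\pi n_lt)=\frac{\sin(\pi n_l(t-t_l))}{\cos(\pi n_lt_l)}\]
vanishes exactly on $T_l$. Choose $c>0$ such that $|\sin(\pi Nt)|\geq c$ if $\operatorname{dist}(t,\frac1N\Z)\geq\tau_0$, and $|d_l(t)|\geq c$ if $\operatorname{dist}(t,T_l)\geq\tau_0$. We take $\varepsilon$ so small that $K\varepsilon<c$.

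Let $(\zeta,t)$ solve \eqref{eq:split}, with $\zeta\neq0$. If $\operatorname{dist}(t,\frac1N\Z)\geq\tau_0$, we get $c|\zeta|\leq|\nabla G(\zeta)|\leq K\varepsilon|\zeta|$, which is impossible. Hence $t\in T_l+\tau$ with $|\tau|<\tau_0$, for some $l\in\{0,\dots,r\}$. By (R2) we then have $|d_m(t)|\geq c$ for every $m\geq1$ different from $l$.

Let $y$ be the component of $\zeta$ orthogonal to $V_l$. By \eqref{eq:tangent}, the component of $\nabla G$ orthogonal to $V_l$ vanishes on $V_l$, so its norm at $\zeta$ is at most $K\varepsilon|y|$. Now \eqref{eq:split} gives $c|y|\leq K\varepsilon|y|$. Therefore $\zeta\in V_l$.\\

\textbf{Fourth step: the solutions in $V_l$.} Let $\zeta\in V_l\setminus\{0\}$ and $t\in T_l+\tau$ with $|\tau|<\tau_0$. By \eqref{eq:tangent}, the components of \eqref{eq:main} orthogonal to $V_l$ hold automatically. After division by the cosines, the other components read
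\begin{equation}\label{eq:reduced}
\nabla F_l(\zeta)=\nabla q_{l,\tau}(\zeta).
\end{equation}
By Euler's identity, \eqref{eq:reduced} implies $q_{l,\varepsilon s_l(\zeta)}(\zeta)=q_{l,\tau}(\zeta)$, and so $\tau=\varepsilon s_l(\zeta)$. For this value of $\tau$ the chain rule gives
\[\nabla F_l(\zeta)-\nabla q_{l,\tau}(\zeta)=\varepsilon\,\partial_\tau q_{l,\tau}(\zeta)\,\nabla s_l(\zeta).\]
Thus \eqref{eq:reduced} holds if and only if $[\zeta]$ is a critical point of $s_l$ and $\tau=\varepsilon s_l(\zeta)$.

The critical points of $s_l$ are those of $f$, whatever $l$ is. Hence \eqref{eq:main} is satisfied for some $t$ exactly when $[\zeta]$ is a critical point of $f$. Since $J_-$ induces a diffeomorphism of $L$, Lemma \ref{lem:equation} gives the first statement.\\

\textbf{Fifth step: non-degeneracy.} Let $(\zeta,t)$ be a solution, with $l$ and $\tau$ as above. By \eqref{eq:tangent} the symmetric operator $\Hess F(\zeta)$ preserves $V_l$, and therefore also $V_l^\perp$. So the linearized system splits along these two subspaces. On $V_l^\perp$ it has no non-zero solution, because $K\varepsilon<c$. On $V_l$ its solutions form the kernel of the Hessian at $\zeta$ of $F_l-q_{l,\tau}$. Since $\partial_\tau q_{l,\tau}>0$, we can write
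\[F_l-q_{l,\tau}=u\cdot\big(s_l-s_l(\zeta)\big)\]
with $u$ smooth and positive. This Hessian is therefore $u(\zeta)\Hess s_l(\zeta)$. If $s_l$ is a Morse function on $Y_l$, its kernel is $\R\zeta$, and we conclude by Lemma \ref{lem:equation}.
\end{proof}

\section{Functions whose critical points lie on a circle}\label{se:functions}

We will use twice the following elementary fact. Let $f$ and $f'$ be functions on two oriented circles, each critical point of which is non-degenerate or \textit{cubic}, i.e. of the form $\mathrm{const}+\tau^3$ in a local coordinate $\tau$. Suppose that their critical points have the same values and types in the same cyclic order. Then $f=f'\circ h$ for an orientation preserving diffeomorphism $h$. Indeed, $h$ is determined on each arc between consecutive critical points, and the local normal forms show that it is a smooth diffeomorphism at these points.

\subsection{Projective spaces}
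Fix $m\geq3$. Let $f_m$ be a function on $\RP^1$ with exactly $m$ critical points: a non-degenerate minimum of value $0$, a non-degenerate maximum of value $m-1$, and cubic points of values $1,\dots,m-2$, all on one of the two arcs joining the minimum to the maximum.

\begin{lem}\label{lem:projective}
Let $2\leq d\leq m-1$, and consider the line $C=\mathbb P(\C)$ in the real projective space $\RP^d=\mathbb P(\C\oplus\R^{d-1})$. Then $f_m:C\to\R$ has an adapted extension to $\RP^d$.
\end{lem}

\begin{proof}
In homogeneous coordinates $[u_0:\dots:u_d]$ consider
\[\sigma:=\frac{\sum_{i=0}^{d-1}i\,u_i^2+(m-1)u_d^2}{\sum_{i=0}^du_i^2}.\]
Its critical points are the coordinate points $p_0,\dots,p_d$. Let $\ell$ be the line through $p_0$ and $p_d$. The restriction $\sigma|_\ell$ has non-degenerate extrema at $p_0$ and $p_d$. It maps each of the two components $A$, $A'$ of $\ell\setminus\{p_0,p_d\}$ diffeomorphically onto $(0,m-1)$.

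For each $i\in\{1,\dots,m-2\}$ we deform $A$ by an isotopy supported in $\{|\sigma-i|<\frac12\}$ and avoiding $A'$, so as to create one cubic point of value $i$. These deformations do not interfere with each other.\\

\textbf{First case: $i\leq d-1$.} We work in the projective plane through $p_0$, $p_i$ and $p_d$. There the level set $\{\sigma=i\}$ is the union of two lines crossing at the saddle $p_i$. The first one meets $\ell$ at a point $y\in A$, and the second one meets it at a point of $A'$. Let $I$ be a segment of the first line from $p_i$ to $y$.

Near $I$, choose a function $u$ that maps $I$ diffeomorphically onto $[0,1]$, vanishes on the second line and equals $1$ on $A$. Then $v:=(\sigma-i)/u$ is smooth, and $(u,v)$ is a chart near $I$ in which
\[\sigma=i+uv,\qquad I=[0,1]\times\{0\},\qquad\ell=\{u=1\}.\]
For a small $\eta>0$, take a smooth function $g:\R\to[0,1]$ with $g(v)=v^2$ near $0$, $g(v)=1$ for $|v|\geq\eta$, and $vg'(v)\geq0$ everywhere. We replace $\{u=1\}$ by the graph $\{u=g(v)\}$, which is isotopic to it through graphs. The new arc passes through $p_i$. Along it, $\sigma-i=vg(v)$ equals $v^3$ near $0$ and has positive derivative elsewhere.\\

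\textbf{Second case: $i\geq d$.} In a projective plane containing $\ell$, choose coordinates $(u,v)$ near the point of $A$ where $\sigma=i$, such that $\sigma=i+v$ and $\ell=\{u=0\}$. We replace the arc $\tau\mapsto(0,\tau)$ by an arc $\tau\mapsto(a(\tau),b(\tau))$ that agrees with it outside a small interval and satisfies $a'(0)\neq0$, $b(\tau)=\tau^3$ near $0$, and $b'>0$ elsewhere. Deforming linearly first $a$ and then $b$ gives an isotopy.\\

We have obtained an embedded circle $C'$, isotopic to a line and containing all the critical points of $\sigma$, such that $f_m=\sigma\circ h$ for some diffeomorphism $h:C\to C'$. Every diffeomorphism between two projective lines is isotopic to a projective one. So $h$ extends, by isotopy extension, to a diffeomorphism $\Theta$ of $\RP^d$. The function $\sigma\circ\Theta$ extends $f_m$ and has no critical point outside $C$.

To obtain the last condition, consider the smooth map
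\[\kappa:\RP^d\to\RP^d,\qquad[z:x]\mapsto\big[(|z|^2+|x|^2)\,z:|x|^2x\big],\qquad(z,x)\in\C\oplus\R^{d-1}.\]
It is the identity on $C$, and along $C$ its differential vanishes in the $x$-directions. It restricts to a diffeomorphism of $\RP^d\setminus C$, since for $|x|=1$ it reads $z\mapsto(1+|z|^2)z$. Hence $\sigma\circ\Theta\circ\kappa$ is an adapted extension of $f_m$.
\end{proof}

\subsection{Three-dimensional lens spaces}
Let $q$ be relatively prime to $k$. Let $Y$ be the quotient of $\sphere3=\{(z,w)\}$ by the action generated by $(e^{2i\pi/k},e^{2i\pi q/k})$. We denote by $C=\{w=0\}$ and $C^*=\{z=0\}$ its two core circles, and we orient $C$ by $\arg z$. For $0<\delta<1$, fix a Morse function $f^\delta$ on $C$, independent of $q$, with four critical points whose values are $0,1,\delta,1+\delta$ in this cyclic order.

\begin{lem}\label{lem:lens}
For all sufficiently small $\delta>0$, the function $f^\delta$ has an adapted extension to $Y$ that is a Morse function.
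\end{lem}

\begin{proof}
The function $\sigma_0:=|w|^2$ is Morse--Bott on $Y$, with critical circles $C$ and $C^*$.\\

\textbf{First step:} We construct an oriented embedded circle $C'$, isotopic to $C$, such that $\sigma_0|_{C'}$ has exactly four critical points, all non-degenerate: two minima lying on $C$ and two maxima lying on $C^*$.

Put $a_+:=0$ and $a_-:=\pi/k$, and let $I_\pm:=(a_\pm-\eta,a_\pm+\eta)$ for a small $\eta>0$. Choose a smooth function $\beta:\R\to\R$ with $\beta(a+2\pi/k)=\beta(a)+2\pi q/k$ that is equal to a constant $\beta_\pm$ on $I_\pm$. We choose these constants so that the two points $(0,\pm e^{i\beta_\pm})$ are distinct in $Y$. The map
\[(a,u)\mapsto\big(e^{ia}\cos u,\ e^{i\beta(a)}\sin u\big)\]
embeds $(\R/\frac{2\pi}k\Z)\times(-\frac\pi2,\frac\pi2)$ into $Y$ and sends $\{u=0\}$ to $C$. Let $S\subset Y$ be the union of the images of the band $\{|u|<1\}$ and of the two tongues $\{a\in I_\pm,\ \pm u\geq0\}$, together with the two discs
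\[D_\pm:=\left\{\left(z,\pm e^{i\beta_\pm}\sqrt{1-|z|^2}\right)\ \middle|\ |z|<\eta\right\}.\]
The end of each tongue is a sector of the corresponding disc, and the discs meet nothing else. So $S$ is an embedded open annulus with core $C$.

We draw $C'$ in $S$. Outside the discs, $a$ is non-decreasing along $C'$ and $u$ has non-zero derivative. The curve starts at $(a,u)=(-\frac\pi{2k},0)$, rises, and enters $D_+$ along the ray $a=a_+-\eta/2$. It leaves $D_+$ along $a=a_++\eta/2$, descends through $(\frac\pi{2k},0)$, and enters $D_-$ along $a=a_--\eta/2$. It leaves $D_-$ along $a=a_-+\eta/2$ and rises to $(\frac{3\pi}{2k},0)$, where it closes up.

Inside $D_\pm$, in the coordinate $z$, the curve is the union of the two arcs $r\mapsto re^{i(a_\pm-\vartheta(r))}$ and $r\mapsto re^{i(a_\pm+\vartheta(r))}$. Here $\vartheta:[0,\eta]\to[\eta/2,\pi/2]$ is smooth, equal to $\pi/2$ near $0$ and to $\eta/2$ near $\eta$. These two arcs form a smooth embedded arc, which follows a diameter near the center.

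The simple closed curve $C'$ goes once around the annulus $S$, so it is isotopic to $C$. We have $\sigma_0=\sin^2u$ on the band and the tongues, and $\sigma_0=1-|z|^2$ on the discs. Hence $\sigma_0|_{C'}$ has the required critical points.\\

\textbf{Second step:} Call these points $c_1,\dots,c_4$ in cyclic order, with $c_1,c_3\in C$. Choose $\chi:Y\to\R$ whose differential vanishes at the four points, with $\chi(c_1)=\chi(c_2)=0$ and $\chi(c_3)=\chi(c_4)=1$, and whose restrictions to $C$ and $C^*$ are Morse functions with no other critical point.

For small $\delta$, the Morse--Bott perturbation $\sigma:=\sigma_0+\delta\chi$ is a Morse function with exactly four critical points. So is $\sigma|_{C'}$, being a small perturbation of $\sigma_0|_{C'}$. In both cases these points must be $c_1,\dots,c_4$, and their values are $0,1,\delta,1+\delta$. Thus $f^\delta=\sigma\circ h$ for an orientation preserving diffeomorphism $h:C\to C'$. It extends to a diffeomorphism $\Theta$ of $Y$ by isotopy extension. The Morse function $\tilde s:=\sigma\circ\Theta$ extends $f^\delta$ and has no critical point outside $C$.\\

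\textbf{Third step:} Write $a=\arg z$. Along $C$, the derivative of $\tilde s$ in the $w$-directions vanishes at the zeros of $(f^\delta)'$, and these zeros are simple. It is therefore equal to $(f^\delta)'(a)\,\ell_a$ for a smooth equivariant family of real linear forms $\ell_a:\C\to\R$. Let $b$ be a cut-off function equal to $1$ near $0$, and set
\[\Xi(z,w):=\left(e^{-i\,b(|w|)\,\ell_{\arg z}(w)}z,\ w\right).\]
If the support of $b$ is small, $\Xi$ is a diffeomorphism on each circle $\{w=\mathrm{const}\}$. It then defines a diffeomorphism of $Y$ that fixes $C$ pointwise. The $w$-derivative of $\tilde s\circ\Xi$ vanishes along $C$, so $\tilde s\circ\Xi$ is the desired extension.
\end{proof}

\section{Construction of the counterexamples}\label{se:examples}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:projective}]
Condition \eqref{eq:congruence} holds because $N$ is odd. Let $m:=2+\lceil2(n-1)/N\rceil$. Since $(m-2)N\geq2(n-1)$, we can distribute the $2(n-1)$ vectors $e_j$, $ie_j$, $j\geq2$, into $r\leq N$ non-empty groups of at most $m-2$ vectors. Let $E_l$ be the span of the $l$-th group. It is invariant under $\Z_2=\{\pm1\}$.

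Take $n_l=1$ and $t_l=l/N$. Conditions (R1) and (R2) are clear. Condition (R3) holds because $\cos(\pi j/N)\neq0$ for every integer $j$ when $N$ is odd, and
\[1+b_lb_{l'}=\frac{\cos(\pi(l-l')/N)}{\cos(\pi l/N)\cos(\pi l'/N)}.\]
Each $Y_l$ is a real projective space of dimension between $2$ and $m-1$. By Lemma \ref{lem:projective}, $f_m$ has an adapted extension to each of them. Proposition \ref{prop:merge} gives an element of $\conto(\RP^{2n-1})$ with exactly $m$ translated points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lens}]
For $j\geq2$ choose positive integers $N_j\equiv w_j\pmod k$, and let $P:=N_2\cdots N_n$. Since $P$ is relatively prime to $k$, there is a multiple $N=N_1$ of $P$ with $N\equiv w_1\pmod k$ and $N>2nP$.

We index the splitting by $j\in\{2,\dots,n\}$, and take $E_j=\C e_j$, $n_j=N_j$ and $t_j=j/N$. Condition (R1) is clear. Condition (R2) holds because $T_j\subset\frac jN+\frac1P\Z$ and $n/N<1/P$. Finally $0<n_jt_j<\frac12$, so every $b_j$ is finite and positive, which gives (R3).

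Each $Y_j$ is a three-dimensional lens space as in Lemma \ref{lem:lens}, after choosing the generator of $\Z_k$ that acts on $z_1$ by $e^{2i\pi/k}$. For $\delta$ small enough, $f^\delta$ has an adapted Morse extension to all of them. Proposition \ref{prop:merge} gives a contactomorphism isotopic to the identity with exactly four translated points, all non-degenerate.
\end{proof}

\section{Proof of the lower bounds}\label{se:lower}

In this section $L=\RP^{2n-1}$. An element $\tphi$ of the universal cover $\tconto(\RP^{2n-1})$ has a well-defined lift $\Phi$, which is an odd homogeneous symplectomorphism of $\dC^n$. It is obtained by lifting an isotopy that represents $\tphi$. We write $\tphi_\alpha^t$ for the class of $(\varphi_\alpha^{st})_{s\in[0,1]}$.

We use the following properties of Givental's nonlinear Maslov index. We refer to \cite{Giv}, \cite{San13} and \cite[Theorem 1.4]{GKPS}, and to \cite{AAS} for the formulation in terms of lifts.

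\begin{thm}\label{thm:givental}
There is a quasimorphism $\mu:\tconto(\RP^{2n-1})\to\Z$ such that
\begin{enumerate}[1.]
\item $\mu(\tphi)\geq0$ if $\tphi$ is represented by a non-negative isotopy;
\item $\mu(\tphi_{\alpha_0}^{\,l})=2nl$ for all $l\in\Z$;
\item along a smooth path $(\tphi_t)_{t\in[t_0,t_1]}$ with lifts $(\Phi_t)$, the function $\mu(\tphi_t)$ is constant if no $\Phi_t$ has a fixed point. If $\Phi_t$ has fixed points for only one value $t\in(t_0,t_1)$, and they form finitely many lines, then $|\mu(\tphi_{t_1})-\mu(\tphi_{t_0})|\leq1$.
\end{enumerate}
\end{thm}

The asymptotic index of a contact form is $\bar\mu(\alpha):=\lim_{j\to\infty}\mu(\tphi_\alpha^{\,j})/j$. The limit exists because $\mu$ is a quasimorphism.

\begin{proof}[Proof of Theorem \ref{thm:lower} and of the lower bound in Theorem \ref{thm:projective}]
Suppose that $\varphi$ has $m<\infty$ translated points. Choose $\tphi$ above $\varphi$, with lift $\Phi$, and consider the path $t\mapsto\tphi^{-1}\tphi_\alpha^{\,t}$. Its lift $\Phi^{-1}\rho_t$ fixes $z$ if and only if $\Phi(z)=\rho_t(z)$, and then $[z]$ is one of the $m$ translated points. For a given $[z]$, two distinct such times differ by a period of a closed Reeb orbit in $\sphere{2n-1}$, hence by at least $T(\alpha)$.

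So the set $\Sigma$ of times at which the lift has a fixed point meets an interval of length $j$ in at most $m(j/T(\alpha)+1)$ points. At each of these times the fixed points form finitely many lines. Take $t_0\notin\Sigma+\Z$. The third property in Theorem \ref{thm:givental} gives
\[\mu\big(\tphi^{-1}\tphi_\alpha^{\,t_0}\tphi_\alpha^{\,j}\big)-\mu\big(\tphi^{-1}\tphi_\alpha^{\,t_0}\big)\leq m\left(\frac j{T(\alpha)}+1\right)\qquad\text{for all integers }j>0.\]
The left-hand side differs from $\mu(\tphi_\alpha^{\,j})$ by a quantity bounded independently of $j$. Dividing by $j$ and letting $j\to\infty$, we get $m\geq T(\alpha)\bar\mu(\alpha)$.

Now let $\underline N=(N,1,\dots,1)$, so that $T(\alpha_{\underline N})=1/N$. The loop $(\rho_t)_{t\in[0,1]}$ lies in $U(n)$ and its determinant has degree $N+n-1$. Its $n$-th iterate is therefore homotopic in $U(n)$ to the $(N+n-1)$-th iterate of the loop $(e^{2i\pi t})_{t\in[0,1]}$. The second property gives $\bar\mu(\alpha_{\underline N})=2(N+n-1)$, and so
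\[T(\alpha_{\underline N})\,\bar\mu(\alpha_{\underline N})=2+\frac{2(n-1)}N.\]
Together with the upper bound of Section \ref{se:examples}, this proves Theorem \ref{thm:projective} and the equality case of Theorem \ref{thm:lower}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:near}]
Let $\alpha=h\alpha_0$. With respect to $\alpha_0$, its Reeb flow has contact Hamiltonian $1/h$. So for $l=\lfloor j/\max h\rfloor$ the element $\tphi_{\alpha_0}^{-l}\tphi_\alpha^{\,j}$ is represented by a non-negative isotopy. By Theorem \ref{thm:givental} we get $\bar\mu(\alpha)\geq2n/\max h$.

Fix $0<\epsilon<1$. If $h$ is $C^1$-close to $1$, the two Reeb vector fields on $\sphere{2n-1}$ are at $C^0$-distance at most some small $\delta$. By Gr\"onwall's lemma, for $0<t\leq1$ their time-$t$ maps are at distance at most $K\delta t$, with $K$ a universal constant. The round flow moves every point by $2\sin(\pi t)$, which is at least $c_\epsilon t$ for $t\leq1-\epsilon$, with $c_\epsilon>0$. Hence $T(\alpha)>1-\epsilon$ if $\delta$ is small enough.

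It follows that $T(\alpha)\bar\mu(\alpha)>2n-1$ for $h$ sufficiently $C^1$-close to $1$, and we conclude by Theorem \ref{thm:lower}.
\end{proof}

\section{Proof of Proposition \ref{prop:strong}}\label{se:strong}

Recall from \cite{AA,Arl} that $(L,\ker\alpha)$ is strongly orderable if the Legendrian $\Delta=\{(x,x,0)\}$ of
\[\big(L\times L\times\R,\ \ker(\mathrm{pr}_2^*\alpha-e^\theta\mathrm{pr}_1^*\alpha)\big)\]
belongs to no contractible positive loop of Legendrians. We use the following consequence of the Legendrian version of the nonlinear Maslov index \cite{Giv} (see also \cite{AA}): in the projectivization of a symplectic vector space, the projectivization of a Lagrangian subspace belongs to no contractible positive loop of Legendrians.

\begin{proof}[Proof of Proposition \ref{prop:strong}]
Write $\alpha=\lambda/H$. Since $k$ is even, the weights $w_j$ are odd and $\Z_k$ contains $-1$. So the map
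\[(z,z')\mapsto\big([z],[z'],\log(H(z)/H(z'))\big)\]
induces a finite covering of $L\times L\times\R$ by $U:=(\dC^n\times\dC^n)/\R^*$. It pulls the contact form back to $(\mathrm{pr}_2^*\lambda-\mathrm{pr}_1^*\lambda)/H(z')$. Hence $U$ is an open subset of the standard contact projectivization of $(\C^n\times\C^n,(-\omega)\oplus\omega)$. The projectivization $\widehat\Delta$ of the diagonal, which is a Lagrangian subspace, is a component of the preimage of $\Delta$.

A contractible positive loop of Legendrians based at $\Delta$ would lift, together with its contraction, to a contractible positive loop in $U$ based at $\widehat\Delta$. This is impossible.
\end{proof}

\end{document}
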